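\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Fl}{Flux}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp Liouville inequalities for the fractional Robin function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, Green function, Robin function, Liouville equation, Shape optimization}

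\begin{document}

\begin{abstract}
We prove that the Robin function of $(-\Delta)^s$, $0<s<1$, satisfies a sharp Liouville inequality in every open subset of $\R^N$, $N>2s$, with non-polar complement. Up to polar sets, equality at a single point characterizes the M\"obius images of a ball. This fractional Suita inequality belongs to a family of sharp bounds on the Hessian of the Robin function, indexed by a cone of matrices which has non-empty interior because $s<1$. The extremal domains are inverted exteriors of ellipsoids, and near the value taken by the ball these bounds are the only constraints on the Hessian. The proof rests on a divergence identity in the Caffarelli--Silvestre extension. It shows that an ellipsoid which is critical under changes of its axes is optimal among all compact sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

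Let $s\in(0,1)$ and $N>2s$. The fractional Laplacian $(-\Delta)^s$ is the Fourier multiplier on $\R^N$ with symbol $|\xi|^{2s}$. We write $\mathcal E_s$ for its quadratic form and $F_s(x,y)=b_{N,s}|x-y|^{2s-N}$ for its fundamental solution. A set is called polar if it has zero capacity for this kernel. Throughout, $\Omega\subset\R^N$ is an open set whose complement is not polar. It need not be bounded, connected or regular. Its Green function is $G^s_\Omega=F_s-H^s_\Omega$, where $H^s_\Omega(x,\cdot)$ is the finite energy solution of
\[
\left\{\begin{array}{rcll}(-\Delta)^sH^s_\Omega(x,\cdot)&=&0&\text{in }\Omega,\\
H^s_\Omega(x,\cdot)&=&F_s(x,\cdot)&\text{in }\R^N\setminus\Omega,\end{array}\right.
\]
and its Robin function is the smooth positive function $R^s_\Omega(x):=H^s_\Omega(x,x)$.

Djitte and Sueur \cite{DS} determined how these functions react to a small deformation of a bounded $C^{1,1}$ domain along a vector field $Y$. For the Robin function, their Hadamard formula gives the shape derivative
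\[
-\Gamma^2(1+s)\int_{\partial\Omega}\big(G^s_\Omega(x,\cdot)/\delta^s\big)^2\,Y\cdot\nu\,d\sigma ,
\]
where $\delta$ is the distance to the boundary; see \cite{DFW,GNR} for other first and second variations. Such formulas single out the stationary shapes of an extremal problem. Here we look for the globally optimal shapes, and hence for the sharp relations which $R_\Omega^s$ satisfies in every domain.

For the Laplacian in a simply connected plane domain, the basic relation is Liouville's equation, on which much of the classical theory is built \cite{CF,BF}. As pointed out in \cite{DS2}, no such equation is available for the fractional Robin function. We show that an inequality takes its place.

\begin{Definition}
The $s$-harmonic radius of $\Omega$ at $x\in\Omega$ is
\[
r(x):=\big(R^s_{B_1}(0)/R^s_\Omega(x)\big)^{1/(N-2s)}.
\]
It is the radius of the ball whose Robin function takes the value $R_\Omega^s(x)$ at the center.
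\end{Definition}

\begin{thm}\label{T1}
Let $s\in(0,1)$ and $N>2s$. In every open set $\Omega\subset\R^N$ with non-polar complement,
\begin{equation}\label{liouville}
N|\nabla r|^2-2r\Delta r\geq 4N .
\end{equation}
If equality holds at one point then, up to a polar set, $\Omega$ is a ball, a half-space or the exterior of a ball. For these sets equality holds everywhere.
\end{thm}

Theorem \ref{T1} is deduced from a more general result in Section \ref{S7}.

\begin{remark}
For $N=2$ and $\phi=-\log r$, inequality \eqref{liouville} reads $\Delta\phi\geq4e^{2\phi}$. The same inequality for the Laplacian in the plane was conjectured by Suita \cite{Su} and proved by B\l ocki \cite{Bl}; the equality case is due to Guan and Zhou \cite{GZ}. Those proofs use complex analysis, and there every simply connected domain gives equality. For $N\geq3$, the equation corresponding to \eqref{liouville} is that of Loewner and Nirenberg \cite{LN}. Its relation to the classical harmonic radius is discussed by Bandle and Flucher \cite{BF}.
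\end{remark}

Our second result controls more than the trace of the Hessian. We set
\[
\cA_\Omega(x):=\tfrac12|\nabla r|^2\Id-\,r\nabla^2r,\qquad
K_x:=\Big\{\frac{z-x}{|z-x|^2}:\ z\notin\Omega\Big\}\cup\{0\}.
\]
Thus \eqref{liouville} says that $\tr\cA_\Omega\geq2N$, and $K_x$ is the compact set obtained by inverting the complement of $\Omega$ about $x$.

\begin{Definition}
A symmetric matrix $\Lambda\neq0$ is admissible if $(N+2-2s)\Lambda\geq(\tr\Lambda)\Id$. We say that a compact set has the shape of an ellipsoid $E$ if it is the union of a translated and dilated copy of $E$ and of a polar set.
\end{Definition}

Admissible matrices are positive definite. They form a cone which contains $\Id$ in its interior, and which would reduce to the multiples of $\Id$ for $s=1$.

\begin{thm}\label{T2}
Let $s\in(0,1)$ and $N>2s$. To every admissible $\Lambda$ there correspond a number $c(\Lambda)>0$ and a solid ellipsoid $E_\Lambda$ with the following properties.
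\begin{itemize}
\item[(i)] For every $\Omega$ and every $x\in\Omega$,
\begin{equation}\label{matrix}
\tr\big(\Lambda\cA_\Omega(x)\big)\geq c(\Lambda).
\end{equation}
\item[(ii)] Equality holds if and only if $K_x$ has the shape of $E_\Lambda$.
\item[(iii)] If a symmetric matrix $A$ is close enough to $2\Id$ and satisfies $\tr(\Lambda A)\geq c(\Lambda)$ for all admissible $\Lambda$, then $A$ is a limit of matrices of the form $\cA_\Omega(x)$.
\end{itemize}
\end{thm}

The proof is given in Section \ref{S7}. It expresses $c(\Lambda)$ as the minimum of an explicit function of $N$ variables. We do not determine the best constants for matrices which are not admissible.

By inversion, Theorem \ref{T2} becomes a shape optimization problem for a compact set $K$ and the Riesz kernel $|x-y|^{2s-N}$. Three quantities occur: the capacity $\Cp(K)$, the inertia tensor $M(K)$ of the equilibrium measure, and the polarization tensor $P(K)$, which gives the dipole moment induced on $K$ by a uniform field. They are defined in Section \ref{S2}. The study of their Newtonian versions goes back to \cite{SS,PS}.

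\begin{thm}\label{T3}
Let $s\in(0,1)$ and $N>2s$. Given $\ell_1,\dots,\ell_N>0$ and $\kappa_1,\dots,\kappa_N\geq0$, set
\[
\cF(K):=\Cp(K)^{-\frac{N+2-2s}{N-2s}}\sum_{i=1}^N\big(\ell_iP_{ii}(K)+\kappa_iM_{ii}(K)\big).
\]
There is a solid ellipsoid $E$, with axes along the coordinate directions, such that $\cF(K)\geq\cF(E)$ for every non-polar compact set $K\subset\R^N$. Equality holds if and only if $K$ has the shape of $E$.
\end{thm}

Theorem \ref{T3} is proved in Section \ref{S6}.

We close with two geometric consequences. The metric $r^{-2}|dx|^2$ is the fractional version of a M\"obius invariant metric of Leutwiler \cite{Le}. The hyperbolic radius of a smooth bounded open set is the positive solution of $N|\nabla\varrho|^2-2\varrho\Delta\varrho=4N$ which vanishes on the boundary. For a general open set it is the limit of these solutions along an exhaustion \cite{LN,BF}.

\begin{cor}\label{C}
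Let $s\in(0,1)$ and $N\geq2$. In every $\Omega$, the $s$-harmonic radius is at least the hyperbolic radius, and the metric $g=r^{-2}|dx|^2$ satisfies
\[
\operatorname{Scal}_g\leq-4N(N-1),\qquad \operatorname{Ric}_g\leq-\frac{8N(1-s)}{N+2-2s}\,g .
\]
\end{cor}

The proof is in Section \ref{S8}. The Ricci constant is not claimed to be optimal.

Among related results, Clark and Laugesen \cite{CL} proved that balls minimize moments of Newtonian equilibrium measures. Deng \cite{De} compared capacities of different orders in his work on a conjecture of P\'olya and Szeg\H o; for simply connected plane domains, the first assertion of Corollary \ref{C} is a comparison of that kind. Our argument borrows two ideas. One is to add null Lagrangians to an energy, as in the translation method of Murat--Tartar and Lurie--Cherkaev \cite{Mi}, for which ellipsoids are also extremal \cite{KM}. The other is to let the coefficients depend on a Green function or a capacitary potential through ordinary differential equations, as in \cite{Bl,AM}. The computation of the Ricci tensor is close to one of Nayatani \cite{Na}.

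\section{Notations}\label{S2}

We fix
\[
q:=N-2s>0,\qquad m:=2-2s\in(0,2),\qquad D:=N+m=q+2 .
\]
We denote by $\dot H^s$ the completion of $C_c^\infty(\R^N)$ for $\mathcal E_s$, and by $\dot H^s_0(\Omega)$ the closure of $C_c^\infty(\Omega)$ in it. The Kelvin transform $u^*(z):=|z|^{-q}u(z/|z|^2)$ is an isometry of $\dot H^s$. Points are polar, and removing a relatively closed polar set from $\Omega$ does not change $\dot H^s_0(\Omega)$.

Let $K$ be compact. Let $\mathcal X_K$ be the Hilbert space of distributions $\sigma$ supported in $K$ whose energy $\|\sigma\|^2=\iint|x-z|^{-q}d\sigma\,d\sigma$, defined by Fourier transform, is finite. The potentials $|\cdot|^{-q}*\sigma$ of its elements form the orthogonal complement of $\dot H^s_0(K^c)$. For $f$ smooth near $K$, let $\sigma_f\in\mathcal X_K$ represent the linear form $\sigma\mapsto\langle\sigma,f\rangle$. Its potential is the finite energy solution of the Dirichlet problem in $K^c$ with data $f$. The form $\mathcal C_K(f,g):=\langle\sigma_f,g\rangle$ is symmetric, continuous for the $C^1$ norm near $K$, and
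\begin{equation}\label{dual}
\mathcal C_K(f,f)=\max_{\sigma\in\mathcal X_K}\big(2\langle\sigma,f\rangle-\|\sigma\|^2\big).
\end{equation}
If compact sets decrease to $K$, the corresponding $\sigma_f$ converge in norm to that of $K$, since they are the projections of one vector on decreasing subspaces.

The equilibrium measure is $\mu:=\sigma_1$, and $\Cp(K):=\mu(K)$. The measure $\mu$ is non-negative, and its potential is at most $1$, with equality on $K$ outside a polar set \cite{La}. If $\Cp(K)>0$ and $\bar z$ is the barycenter of $\mu$, we put
\[
M_{ij}(K):=\int(z-\bar z)_i(z-\bar z)_j\,d\mu,\qquad P_{ij}(K):=\mathcal C_K\big((z-\bar z)_i,(z-\bar z)_j\big).
\]
These tensors are translation invariant and homogeneous of degree $D$, while $\Cp$ has degree $q$. Hence $\cF$ is invariant under translations and dilations.

Points of $\R^{N+1}$ are written $X=(x,y)$. The variable $y$ carries the index $0$, so that $x_0=y$ and $e_0$ is the vertical unit vector. It is counted with multiplicity $m$: we set $m_0:=m$ and $m_i:=1$ for $1\leq i\leq N$. On $\R^{N+1}_+=\{y>0\}$ we use
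\[
\Div Z:=y^{1-m}\operatorname{div}(y^{m-1}Z),\qquad L:=\Div\nabla,\qquad d\mathfrak m:=y^{m-1}dX\Big/\int_{S^N_+}y^{m-1}.
\]
We write $B_R^+$ for the upper half-ball and $\Fl_R(Z)$ for the outward flux of $Z$ through its curved boundary, with the same normalized weight. That half-sphere has measure $R^{D-1}$, and the mean of $x_i^2$ on it is $m_iR^2/D$.

For $\sigma\in\mathcal X_K$, the function $U^\sigma(X):=\langle\sigma,|X-(\cdot,0)|^{-q}\rangle$ is the extension of the potential of $\sigma$ in the sense of \cite{CS}. It is smooth in $\R^{N+1}\setminus K$ and even in $y$. It satisfies $LU^\sigma=0$, $\nabla U^\sigma\in L^2(\mathfrak m)$ and, for test functions $\zeta$,
\begin{equation}\label{weak}
\int\nabla U^\sigma\cdot\nabla\zeta\dm=q\,\langle\sigma,\zeta(\cdot,0)\rangle .
\end{equation}
If $K$ is a solid ellipsoid or a finite union of closed balls, all its points are regular for the Dirichlet problem \cite{La}. In that case $U^{\sigma_f}$ is continuous in $\R^{N+1}$ and equals $f$ on $K$.

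\section{Preliminary results}

We first express $\cA_\Omega$ through the inverted complement. Let $C_B:=\Cp(\overline{B_1})$.

\begin{Lemma}\label{inversion}
Let $x\in\Omega$, and let $C,P,M$ be the capacity and the tensors of $K_x$. Then $C=C_B\,r(x)^{-q}$ and
\begin{equation}\label{AS}
\cA_\Omega(x)=\frac{2r(x)^2}{C}\,S,\qquad S:=qP+DM-(\tr M)\Id .
\end{equation}
\end{Lemma}

\begin{proof}
Take the point to be the origin and write $K=K_0$. The Kelvin transform maps $\dot H^s_0(\Omega)=\dot H^s_0(\Omega\setminus\{0\})$ onto $\dot H^s_0(K^c)$. It maps $F_s(x,\cdot)$ to $b_{N,s}\varphi_x$, where
\[
\varphi_x(z):=\big(1-2x\cdot z+|x|^2|z|^2\big)^{-q/2}
\]
is smooth near $K$ for small $x$. Hence $H^s_\Omega(x,\cdot)^*$ is the potential of $b_{N,s}\sigma_{\varphi_x}$. Transforming back gives $H^s_\Omega(x,x')=b_{N,s}\,\mathcal C_K(\varphi_x,\varphi_{x'})$ for small $x,x'$. Therefore $r=(C_B/Q)^{1/q}$ with $Q(x):=\mathcal C_K(\varphi_x,\varphi_x)$. In $C^1$ near $K$ we have
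\[
\varphi_x(z)=1+q\,x\cdot z+\tfrac q2\big(D(x\cdot z)^2-|x|^2|z|^2\big)+O(|x|^3).
\]
Since $\mathcal C_K(z_i-\bar z_i,1)=0$, it follows that
\[
Q(0)=C,\qquad\nabla Q(0)=2qC\bar z,\qquad
\nabla^2Q(0)=2q\big(S+(2q+2)C\,\bar z\otimes\bar z-C|\bar z|^2\Id\big).
\]
Thus $\nabla r=-2r\bar z$ and $\nabla^2r=2r(|\bar z|^2\Id-S/C)$ at the origin, which is \eqref{AS}.
\end{proof}

\begin{Lemma}\label{PM}
For every non-polar compact set, $P\geq M$.
\end{Lemma}

\begin{proof}
Let $f(z)=e\cdot(z-\bar z)$. Since $2f(z)f(z')\leq f(z)^2+f(z')^2$ and $U^\mu\leq1$, we have $\|f\mu\|^2\leq\int f^2d\mu$. Now take $\sigma=f\mu$ in \eqref{dual}.
\end{proof}

We turn to ellipsoids. For $a\in(0,\infty)^N$ let $E_a:=\{\sum_ix_i^2/a_i\leq1\}$, and put $a_0:=0$. We define the following functions of $\xi>0$:
\[
\rho_i:=a_i+\xi,\qquad\Pi:=\prod_{i=0}^N\rho_i^{m_i/2},\qquad
\beta:=\frac{\Pi'}{\Pi}=\sum_{i=0}^N\frac{m_i}{2\rho_i},\qquad W(\xi):=\int_0^\xi\frac1\Pi .
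\]
We also set $W_\infty:=W(\infty)$ and, for $1\leq i,j\leq N$,
\[
I_i:=\int_0^\infty\frac1{\rho_i\Pi},\qquad I_{ij}:=(1+2\delta_{ij})\int_0^\infty\frac1{\rho_i\rho_j\Pi}.
\]
The next lemma is the classical computation in confocal coordinates.

\begin{Lemma}\label{ellipsoid}
The tensors of $E_a$ are diagonal. Its capacity and their entries are
\begin{equation}\label{values}
C=\frac2{qW_\infty},\qquad P_i=\frac2{qDI_i},\qquad M_i=\frac{Ca_i}D .
\end{equation}
For a ball, the right-hand side of \eqref{AS} equals $2\Id$.
\end{Lemma}

\begin{proof}
For $X\notin E_a$ let $\xi>0$ solve $\sum_{i=0}^Nx_i^2/\rho_i=1$, and let $w_i=x_i/\rho_i$. Differentiation gives $|w|^2\nabla\xi=2w$. With $v:=\sum_iw_i\partial_i\xi/\rho_i$, we have $\Div w=2\beta-v$ and $\nabla\xi\cdot\nabla|w|^2=-2v$. Hence $L\xi=\beta|\nabla\xi|^2$, and $L$ annihilates
\[
1-\frac{W(\xi)}{W_\infty}\qquad\text{and}\qquad\frac{x_i}{I_i}\int_\xi^\infty\frac1{\rho_i\Pi}.
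\]
These functions extend continuously by $1$ and $x_i$ to $E_a$ and vanish at infinity. By the maximum principle they are $U^\mu$ and $U^{\sigma_{x_i}}$. Now insert $\xi=|X|^2-\sum_ia_ix_i^2/|X|^2+O(|X|^{-2})$ and compare with
\begin{equation}\label{multipole}
|X-(z,0)|^{-q}=|X|^{-q}+\frac{q\,x\cdot z}{|X|^D}+\frac q2\,\frac{D(x\cdot z)^2-|X|^2|z|^2}{|X|^{D+2}}+O(|X|^{-D-1}).
\end{equation}
This gives \eqref{values}. For the unit ball, $W_\infty$ and $I_i$ are the Beta integrals $B(s,q/2)$ and $B(s,q/2+1)$. So $NI_i=qW_\infty$ and $S=C\Id$.
\end{proof}

From now on the weights $\ell_i,\kappa_i$ are those of Theorem \ref{T3}, and
\[
\lambda_i:=\frac{\ell_i}{qI_i^2}\quad(1\leq i\leq N),\qquad\lambda_0:=0 .
\]
The following finite-dimensional statement is proved in Appendix \ref{AppA}.

\begin{Lemma}\label{optimal}
The function $a\mapsto\cF(E_a)$ attains its minimum. More precisely, every minimizing sequence with $\Cp(E_a)=1$ has a subsequence converging in $(0,\infty)^N$. At a minimizer there is $\theta\in\R$ such that
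\begin{equation}\label{critical}
\theta I_j=\sum_{i=1}^N\lambda_iI_{ij}+\kappa_jC\quad(1\leq j\leq N),\qquad\qquad\theta>\sum_{i=1}^N\frac{\lambda_i}{a_i}.
\end{equation}
\end{Lemma}

\section{A useful divergence identity}\label{S4}

In Sections \ref{S4}--\ref{S6} we fix $a$ and $\theta$ satisfying \eqref{critical}, and $C,P_i,M_i$ are given by \eqref{values}. No other property of $E_a$ is used. We construct a vector field with non-negative divergence whose total flux compares an arbitrary compact set with $E_a$.

We begin with its coefficients, which are functions of $\xi>0$. For $1\leq i\leq N$ let
\[
c_i:=\frac{a_i\kappa_iC}{2\lambda_i}\geq0,\qquad g_i:=c_i+\int_0^\xi\frac1{\rho_i\Pi},\qquad p_i:=\lambda_ig_i^2 .
\]
For $0\leq i\leq N$ define $f_i$, $T_i$ and $\gamma_i$ by
\[
f_i:=\theta-\sum_{j=1}^N\frac{\lambda_j}{\rho_j}-\frac{2\lambda_i}{\rho_i},\qquad
T_i'=\int_\xi^\infty\frac{f_i}{\rho_i\Pi},\quad T_i(0)=0,\qquad\gamma_i:=\frac{T_i}\Pi .
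\]
Finally, for distinct $i,j\in\{0,\dots,N\}$, let
\[
k_{ij}:=\int_0^\xi\frac{\gamma_j}{\rho_i},\qquad h_{ij}:=\frac{k_{ij}+k_{ji}}2,\qquad
\gamma:=\sum_{i=0}^Nm_i\gamma_i,\qquad\Xi:=\gamma_0+\sum_{i=1}^Nh_{i0},
\]
and put $\eta_i:=p_i(0)+mh_{i0}$ for $i\geq1$.

The equations in \eqref{critical} say exactly that
\begin{equation}\label{Tzero}
T_i'(0)=\kappa_iC=2\lambda_ic_i/a_i\qquad(1\leq i\leq N).
\end{equation}
As $\xi\to0$ we have $\Pi\asymp\xi^{1-s}$, $W\asymp\xi^s$ and $g_i\asymp c_i+W$. Therefore all the integrals above converge and, for $i\geq1$ and $j\neq i$,
\begin{equation}\label{small}
T_i=O(\xi g_i),\qquad T_0=O(W),\qquad k_{ji}=O(Wg_i),\qquad k_{i0}=O(W^2).
\end{equation}
As $\xi\to\infty$ we have $T_i'=O(\xi^{-D/2})$, so $T_i$ is bounded. Hence
\begin{equation}\label{large}
\gamma_i=O(\xi^{-D/2}),\qquad p_i',\ \gamma_i',\ k_{ij}'=O(\xi^{-D/2-1}).
\end{equation}

\begin{Lemma}\label{ode}
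The functions $\gamma_i$, $h_{ij}$, $\eta_i$ are non-negative, and $\gamma_0$, $\eta_i$ are positive. With the convention $p_0:=0$,
\begin{align}
\rho_ip_i'-\rho_i(\gamma_i'+\beta\gamma_i)+\gamma_i&=\gamma/2&&(0\leq i\leq N),\label{ode1}\\
p_i&=\eta_i+\gamma_i+\sum_{j\geq1,\,j\neq i}h_{ij}&&(1\leq i\leq N),\label{ode2}\\
\xi\,\Xi'&=(1-m)\gamma_0 .\label{ode3}
\end{align}
\end{Lemma}

\begin{proof}
Each $f_i$ is increasing. By \eqref{critical} we have $f_0>0$, so $T_0>0$. Let $i\geq1$. If $f_i(\xi)\geq0$, then $T_i'(\xi)\geq0$ by definition. If $f_i(\xi)<0$, then $f_i<0$ on $(0,\xi)$, so $T_i'(\xi)\geq T_i'(0)\geq0$. The sign assertions follow.

Let $\Sigma:=\int_0^\xi f_0/\Pi$. Then
\[
\frac12\sum_{i=0}^Nm_iT_i''=-\frac{\beta f_0}\Pi+\frac1\Pi\sum_{i=1}^N\frac{\lambda_i}{\rho_i^2}=\Sigma''.
\]
Both $\Sigma$ and $\frac12\sum m_iT_i$ vanish at $0$, and their derivatives vanish at infinity. Hence $\Sigma=\Pi\gamma/2$. Next,
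\[
\rho_iT_i'-T_i=\rho_i\Pi p_i'-\Sigma .
\]
Indeed, $\rho_i\Pi p_i'=2\lambda_ig_i$ for $i\geq1$, so both sides have derivative $-f_i/\Pi$. They agree at $0$ by \eqref{Tzero} if $i\geq1$, and because $T_0'=O(\xi^{s-1})$ if $i=0$. Dividing by $\Pi$ gives \eqref{ode1}.

For $i\geq1$, the derivative of the right-hand side of \eqref{ode2} is
\[
\gamma_i'+\frac{\gamma-\gamma_i}{2\rho_i}+\gamma_i\Big(\beta-\frac1{2\rho_i}\Big),
\]
which is $p_i'$ by \eqref{ode1}. Both sides of \eqref{ode2} equal $p_i(0)$ at $0$, by \eqref{small}. In the same way,
\[
\Xi'=\gamma_0'+\frac{\gamma-m\gamma_0}{2\xi}+\gamma_0\Big(\beta-\frac m{2\xi}\Big)=\frac{(1-m)\gamma_0}\xi.\qedhere
\]
\end{proof}

Now let $K$ be any compact set \emph{normalized} by $\Cp(K)=C$ and $\bar z=0$. Put
\[
V:=U^\mu,\qquad\psi_i:=x_i-U^{\sigma_{x_i}},\qquad u_i:=I_i\psi_i+c_ix_i\qquad(1\leq i\leq N).
\]
On $\{y=0\}$, the function $1-V$ is non-negative and tends to $1$ at infinity. The Poisson formula of \cite{CS} therefore gives
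\begin{equation}\label{hopf}
1-V\geq c_R\,y^{2s}\quad\text{in }B_R^+,\qquad\text{with }c_R>0 .
\end{equation}
So we may define smooth functions $\xi>0$ and $z_i$ in $\R^{N+1}_+$ by
\[
W(\xi)=W_\infty(1-V),\qquad z_i:=\frac{u_i}{g_i(\xi)}\quad(1\leq i\leq N),\qquad z_0:=y .
\]
For $K=E_a$, the function $\xi$ is the confocal coordinate and $z_i=x_i$. From now on, all coefficients, including $W$, are evaluated at $\xi(X)$. We write
\[
n:=\nabla\xi,\qquad z_{ij}:=\partial_jz_i,\qquad w_i:=z_i/\rho_i,\qquad t:=w\cdot n,\qquad\omega_{ij}:=w_in_j-w_jn_i ,
\]
where $w,n\in\R^{N+1}$. The vector field is
\begin{equation}\label{Z}
\begin{aligned}
Z:={}&\sum_{i=1}^N\Big[p_iz_i\nabla z_i+p_i(0)(x_i-2z_i)e_i-mk_{i0}z_ie_i-k_{0i}\,y\,(z_{ii}e_0-z_{i0}e_i)\Big]\\
&-\sum_{1\leq i\neq j\leq N}k_{ij}z_i(z_{jj}e_i-z_{ji}e_j)+\Xi\,y\,e_0-\frac12\sum_{i=0}^N\frac{\gamma_iz_i^2}{\rho_i}\,n .
\end{aligned}
\end{equation}

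\begin{Proposition}\label{identity}
In $\R^{N+1}_+$ we have
\begin{equation}\label{sos}
\begin{aligned}
\Div Z={}&\sum_{i=1}^N\eta_i|\nabla z_i-e_i|^2+m\gamma_0\Big(1-t+\frac{|w|^2|n|^2}4\Big)\\
&+\sum_{i=1}^N\gamma_i\Big(|\nabla z_i|^2-tz_{ii}-\sum_{j=0}^N\omega_{ij}z_{ij}+\frac{|w|^2|n|^2}4\Big)\\
&+\sum_{1\leq i<j\leq N}h_{ij}\Big(|\nabla z_i|^2+|\nabla z_j|^2-2z_{ii}z_{jj}+2z_{ij}z_{ji}\Big),
\end{aligned}
\end{equation}
and every term on the right is non-negative.
\end{Proposition}

\begin{proof}
From $LW=0$ we get $L\xi=\beta|n|^2$, and then $Lg_i=-g_i'|n|^2/\rho_i$. Since $L(g_iz_i)=0$, it follows that $\Div(p_i\nabla z_i)=p_i'z_i|n|^2/(2\rho_i)$. Using also \eqref{ode3}, we find
\begin{align*}
\Div(p_iz_i\nabla z_i)&=p_i|\nabla z_i|^2+\tfrac12\rho_ip_i'w_i^2|n|^2,\\
\Div\big((x_i-2z_i)e_i\big)&=1-2z_{ii},\\
\Div(k_{i0}z_ie_i)&=k_{i0}z_{ii}+\gamma_0w_in_i,\\
\Div\big(k_{0i}y(z_{ii}e_0-z_{i0}e_i)\big)&=mk_{0i}z_{ii}+\gamma_iw_0(n_0z_{ii}-n_iz_{i0}),\\
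\Div\big(k_{ij}z_i(z_{jj}e_i-z_{ji}e_j)\big)&=k_{ij}(z_{ii}z_{jj}-z_{ij}z_{ji})+\gamma_jw_i(n_iz_{jj}-n_jz_{ji}),\\
\Div(\Xi ye_0)&=m\Xi+(1-m)\gamma_0w_0n_0,\\
\Div\big(\tfrac12\gamma_iz_i^2n/\rho_i\big)&=\gamma_iw_i\,n\cdot\nabla z_i+\tfrac12\big(\rho_i(\gamma_i'+\beta\gamma_i)-\gamma_i\big)w_i^2|n|^2 .
\end{align*}
The last line also holds for $i=0$. We add these identities with the coefficients in \eqref{Z}.

By \eqref{ode1}, the terms quadratic in $n$ add up to $\gamma|w|^2|n|^2/4$. The terms linear in $n$ add up to
\[
-m\gamma_0t-\sum_{i=1}^N\gamma_i\Big(tz_{ii}+\sum_{j=0}^N\omega_{ij}z_{ij}\Big).
\]
The remaining terms are
\[
m\gamma_0+\sum_{i=1}^N\big(p_i|\nabla z_i|^2+\eta_i(1-2z_{ii})\big)-2\sum_{1\leq i<j\leq N}h_{ij}(z_{ii}z_{jj}-z_{ij}z_{ji}).
\]
Substituting \eqref{ode2} for $p_i$ gives \eqref{sos}.

It remains to check the signs. The first bracket in \eqref{sos} equals $\frac14|w|^2\,\big|n-2w/|w|^2\big|^2$. For the second, put $v_i:=te_i+\sum_j\omega_{ij}e_j$. Lagrange's identity gives $|v_i|\leq|w||n|$, so that bracket is at least $|\nabla z_i-v_i/2|^2$. The third is at least $(z_{ii}-z_{jj})^2+(z_{ij}+z_{ji})^2$.
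\end{proof}

\section{Some convergence results}

We now compute the flux of $Z$ at infinity and at $K$. We keep $K$ normalized and write
\[
\delta P_i:=P_{ii}(K)-P_i,\qquad\delta M_i:=M_{ii}(K)-M_i .
\]

\begin{Lemma}\label{outer}
As $|X|\to\infty$ we have $\xi=|X|^2+O(1)$ and $z_i-x_i\to0$. Moreover,
\[
\lim_{R\to\infty}\Fl_R(Z)=q\sum_{i=1}^N\lambda_iI_i(I_i+c_i)\,\delta P_i .
\]
\end{Lemma}

\begin{proof}
All expansions below may be differentiated. Since $\bar z=0$, the charge $\sigma_{x_i}$ has total mass zero, and \eqref{multipole} gives
\begin{equation}\label{far}
V=C|X|^{-q}+O(|X|^{-D}),\qquad\psi_i=x_i-q\,(P(K)x)_i|X|^{-D}+O(|X|^{-D}).
\end{equation}
We have $W_\infty-W(\xi)=\frac2q\xi^{-q/2}(1+O(1/\xi))$ and $CW_\infty=2/q$. Thus $\xi=|X|^2+O(1)$ and $n=2X+O(1/|X|)$. Next, $g_i=I_i+c_i-qI_iP_i|X|^{-D}+O(|X|^{-D-2})$ by \eqref{values}. Hence
\[
z_i=x_i+\zeta_i+O(|X|^{-D}),\qquad\zeta_i:=\frac{qI_i}{I_i+c_i}\,\frac{P_ix_i-(P(K)x)_i}{|X|^D}.
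\]
Let $Z^0$ be the field \eqref{Z} with $z_i=x_i$ and $\xi=|X|^2$. For arbitrary functions $z_1,\dots,z_N$, let $Z^\infty[z]$ be the field \eqref{Z} with each coefficient replaced by its limit as $\xi\to\infty$. Let $Z^1$ be the linearization of $Z^\infty$ at $z=x$ in the direction $\zeta$. By \eqref{large},
\[
Z=Z^0+Z^1+O(|X|^{-D}),
\]
and the flux of the error is $O(1/R)$.

We have $Z^0=\sum_{i=0}^N\alpha_ix_ie_i-\big(\sum_{i=0}^N\gamma_ix_i^2/\rho_i\big)X$, where
\[
\alpha_0=\Xi-\sum_{i\geq1}k_{0i},\qquad\alpha_i=p_i-p_i(0)-mk_{i0}-\sum_{j\geq1,\,j\neq i}k_{ij}\quad(i\geq1).
\]
By \eqref{ode2}, $\sum m_i\alpha_i=\gamma$. Consequently
\[
\Fl_R(Z^0)=\frac{R^D}D\sum_{i=0}^Nm_i\gamma_i\Big(1-\frac{R^2}{a_i+R^2}\Big)=O(R^{-2}).
\]

Now repeat the proof of Proposition \ref{identity} with constant coefficients and $\gamma_i=0$. It shows that $\Div Z^\infty[z]$ is $\sum p_i(\infty)z_iLz_i$ plus a quadratic form in $\nabla(z-x)$. Cut $\zeta$ off radially near the origin. Then $\Div Z^1=\sum p_i(\infty)x_iL\zeta_i$. Since $\zeta_i$ is homogeneous of degree $1-D$ for large $|X|$, Green's formula gives
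\[
\Fl_R(Z^1)=\sum_{i=1}^Np_i(\infty)\Fl_R(x_i\nabla\zeta_i-\zeta_ie_i)=\sum_{i=1}^Np_i(\infty)\frac{qI_i}{I_i+c_i}\,\delta P_i .
\]
As $p_i(\infty)=\lambda_i(I_i+c_i)^2$, the lemma follows.
\end{proof}

Near $K$ we use the cut-off $\chi_\eps:=\min\{1,(W/\eps-1)_+\}$.

\begin{Lemma}\label{inner}
If $K$ is a finite union of closed balls, then
\[
\lim_{\eps\to0}\int Z\cdot\nabla\chi_\eps\dm=\sum_{i=1}^N\big(q\lambda_ic_iI_i\,\delta P_i-\kappa_i\,\delta M_i\big).
\]
\end{Lemma}

\begin{proof}
Here $W$ and $\psi_i$ are continuous and vanish on $K$. So $\chi_\eps$ vanishes near $K$, and it equals $1$ outside a fixed large ball. The maximum principle in that ball gives $|\psi_i|=O(W)$, and \eqref{hopf} gives $y^2=O(\xi)$. Away from $K$, the vertical components of all the fields considered are smooth and odd in $y$. Thus the divergence theorem has no contribution from $\{y=0\}$.

The fields $\nabla W$ and $x_i\nabla\psi_i-\psi_ie_i$ are divergence free. Computing their fluxes at infinity from \eqref{far}, we get
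\begin{equation}\label{flux1}
\int\nabla W\cdot\nabla\chi_\eps\dm=2,\qquad\int(x_i\nabla\psi_i-\psi_ie_i)\cdot\nabla\chi_\eps\dm=qP_{ii}(K).
\end{equation}
Testing \eqref{weak} for $\sigma=\mu$ with $x_i^2(1-\chi_\eps)$, and using that $\chi_\eps\to1$ in $\R^{N+1}_+$, we also get
\begin{equation}\label{flux2}
\lim_{\eps\to0}\int x_i^2\,\nabla W\cdot\nabla\chi_\eps\dm=qW_\infty M_{ii}(K).
\end{equation}

Call a field negligible if, where $W$ is small, it is bounded by $W$ times a function in $L^2(\mathfrak m)$. The first identity in \eqref{flux1} says that $\int|\nabla\chi_\eps|^2\dm=2/\eps$. Hence a negligible field contributes $O(\sqrt\eps)$ to the integral in the statement.

Near $K$ the functions $z_i$ are bounded, and $g_i\nabla z_i=\nabla u_i-z_i\nabla W/\rho_i$ is in $L^2(\mathfrak m)$. By \eqref{small}, all terms of \eqref{Z} which contain some $k_{ij}$ or $h_{i0}$ are negligible. So is the last sum, because $\gamma_in=T_i\nabla W$ and $y^2/\xi$ is bounded. So is $\gamma_0ye_0$, because
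\[
\gamma_0y=O(W\xi^{s-1}y)=O(Wy^{2s-1})
\]
and $y^{2s-1}$ is locally in $L^2(\mathfrak m)$.

Only the first two terms in the square bracket remain. We have
\[
p_iz_i\nabla z_i=\lambda_i\Big(u_i\nabla u_i-\frac{u_i^2}{g_i\rho_i}\nabla W\Big),\qquad p_i(0)=\lambda_ic_i^2 .
\]
Whether or not $c_i$ vanishes, $u_i$ and $c_iz_i$ are both $c_ix_i+O(W)$, and $u_i^2/(g_i\rho_i)=c_ix_i^2/a_i+O(W)$. The terms $\pm\lambda_ic_i^2x_ie_i$ cancel, and $\psi_ie_i$ is negligible. Up to a negligible field, $Z$ therefore equals
\[
\sum_{i=1}^N\lambda_ic_i\Big(I_i(x_i\nabla\psi_i-\psi_ie_i)-\frac{x_i^2}{a_i}\nabla W\Big).
\]
By \eqref{flux1} and \eqref{flux2}, the limit is $\sum\lambda_ic_i\big(qI_iP_{ii}(K)-qW_\infty M_{ii}(K)/a_i\big)$. Finally, \eqref{values} gives $qI_iP_i=2/D=qW_\infty M_i/a_i$ and $q\lambda_ic_iW_\infty/a_i=\kappa_i$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

Let $E=E_a$ be a minimizer given by Lemma \ref{optimal}. By invariance we may assume that $K$ is normalized. We claim that
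\begin{equation}\label{deficit}
C^{D/q}\big(\cF(K)-\cF(E)\big)=\sum_{i=1}^N(\ell_i\,\delta P_i+\kappa_i\,\delta M_i)\geq\int_{\R^{N+1}_+}\Div Z\dm .
\end{equation}
Suppose first that $K$ is a finite union of closed balls. For small $\eps$ and large $R$,
\[
\int_{B_R^+}\chi_\eps\Div Z\dm=\Fl_R(Z)-\int Z\cdot\nabla\chi_\eps\dm .
\]
Let $\eps\to0$ and $R\to\infty$. We use monotone convergence on the left, and Lemmas \ref{outer} and \ref{inner} on the right. Since $q\lambda_iI_i^2=\ell_i$, we obtain \eqref{deficit} with equality.

A general $K$ is the intersection of a decreasing sequence of finite unions of closed balls. By Section \ref{S2}, their charges $\sigma_1$ and $\sigma_{x_i}$ converge to those of $K$. We normalize these sets by translations and dilations, which tend to the identity. Then $P$ and $M$ converge, and $V$ and $\psi_i$ converge with all derivatives locally uniformly in $\R^{N+1}_+$. Hence $\Div Z$ converges pointwise, and Fatou's lemma gives \eqref{deficit}. By Proposition \ref{identity}, $\cF(K)\geq\cF(E)$.

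Suppose that equality holds. Then every term of \eqref{sos} vanishes. Since $\eta_i>0$ and $z_i-x_i\to0$ at infinity, we have $z_i=x_i$. Since $m\gamma_0>0$, we have $|w|^2n=2w$. It follows that
\[
\nabla\sum_{i=0}^N\frac{x_i^2}{a_i+\xi}=2w-|w|^2n=0 .
\]
This sum tends to $1$ at infinity, so $\xi$ is the confocal coordinate of $E$. Thus $K$ and $E$ have the same potential $V$, and the same measure $\mu$ by \eqref{weak}.

If a point of $E$ were outside $K$, then $V$ would be smooth and even in $y$ near that point, with value $1$ there. This contradicts \eqref{hopf}, so $E\subset K$. Moreover $V<1$ on $\R^N\setminus E$, while $V=1$ on $K$ outside a polar set. Hence $K\setminus E$ is polar. Conversely, adding a polar set to $E$ does not change $\mathcal X_E$, and so does not change $\cF$.\qed

\section{Proof of Theorems \ref{T2} and \ref{T1}}\label{S7}

Let $\mathcal R$ be the closure of the set of all matrices $\cA_\Omega(x)$. Every non-polar compact set is a translate of some $K_x$. By Lemma \ref{inversion}, $\mathcal R$ is therefore the closure of the set of matrices $2C_B^{2/q}\Cp(K)^{-D/q}S(K)$. The next lemma is proved in Appendix \ref{AppB}.

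\begin{Lemma}\label{ray}
If $A\in\mathcal R$ and $\tau\geq0$, then $A+\tau\Id\in\mathcal R$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose coordinates in which $\Lambda$ is diagonal, with entries $\Lambda_i$. Take
\[
\ell_i:=q\Lambda_i>0,\qquad\kappa_i:=D\Lambda_i-\tr\Lambda\geq0 .
\]
By Lemma \ref{inversion}, $\tr(\Lambda\cA_\Omega(x))=2C_B^{2/q}\cF(K_x)$. So (i) and (ii) follow from Theorem \ref{T3}, with
\[
c(\Lambda)=2C_B^{2/q}\min_a\cF(E_a).
\]

We turn to (iii). Let $A_\Lambda\in\mathcal R$ be the matrix produced by $E_\Lambda$. The function $c(\Lambda)=\inf_{A\in\mathcal R}\tr(\Lambda A)$ is concave, upper semicontinuous and homogeneous of degree one, and $A_\Lambda$ is a supergradient of $c$ at $\Lambda$.

The map $\Lambda\mapsto A_\Lambda$ is continuous in the interior of the admissible cone. Indeed, let $\Lambda'\to\Lambda$ there, and give the ellipsoids $E_{\Lambda'}$ capacity one. Their tensors $P$ and $M$ are bounded, by Lemma \ref{PM} and the continuity of $c$. Along a subsequence, their principal directions converge to an eigenbasis of $\Lambda$, and their squared semi-axes form a minimizing sequence for $\Lambda$. By Lemma \ref{optimal}, a further subsequence converges to an optimal ellipsoid, which has the shape of $E_\Lambda$ by (ii). A concave function with a continuous selection of supergradients is differentiable. So $A_\Lambda$ is the only supergradient at interior points.

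A ball is optimal only if $\Lambda$ is a multiple of $\Id$. Indeed, if all $a_i=1$, the equations \eqref{critical} say that $(2I_{11}/(3I_1^2)+DC)\Lambda_j$ does not depend on $j$. Conversely, $E_{\Id}$ is a ball, by (ii) and rotation invariance. Hence $c(\Id)=2N$ by Lemma \ref{ellipsoid}.

Now consider $\Lambda\mapsto\tr(\Lambda A)-c(\Lambda)$ on the compact set of admissible matrices of trace one. It is lower semicontinuous. For $A=2\Id$ it vanishes at $\Id/N$ and is positive elsewhere. So for $A$ close to $2\Id$, its minimum $\tau$ is attained at a relatively interior point $\Lambda$. Under the hypothesis of (iii), $\tau\geq0$. By homogeneity, $A-\tau\Id$ is a supergradient of $c$ at $\Lambda$. Therefore $A=A_\Lambda+\tau\Id$, which belongs to $\mathcal R$ by Lemma \ref{ray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have just seen that $c(\Id)=2N$ and that $E_{\Id}$ is a ball. So \eqref{matrix} with $\Lambda=\Id$ is \eqref{liouville}, and equality at $x$ means that $K_x$ is a ball up to a polar set. Inversion turns this ball into a ball, a half-space or the complement of a ball, which gives the list in the statement. For those sets, $K_x$ is a ball up to a polar set for every $x\in\Omega$.
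\end{proof}

\section{Proof of Corollary \ref{C}}\label{S8}

Let $\varrho$ be the hyperbolic radius of a smooth open set $\Omega'\Subset\Omega$. The quotient $\varrho/r$ attains its maximum $\tau$ inside $\Omega'$. At that point $\varrho=\tau r$, $\nabla\varrho=\tau\nabla r$ and $\Delta\varrho\leq\tau\Delta r$. By \eqref{liouville},
\[
4N=N|\nabla\varrho|^2-2\varrho\Delta\varrho\geq4N\tau^2 .
\]
Hence $\varrho\leq r$ in $\Omega'$, and we let $\Omega'$ exhaust $\Omega$.

The formulas for a conformal change of the flat metric read
\[
\operatorname{Scal}_g=-2(N-1)\tr\cA_\Omega,\qquad
\operatorname{Ric}_g=-r^{-2}\big((N-2)\cA_\Omega+(\tr\cA_\Omega)\Id\big).
\]
The scalar curvature bound is thus \eqref{liouville}. With the notation of Lemma \ref{inversion}, we have $S\geq-(\tr M)\Id$. By Lemma \ref{PM}, also $\tr S\geq(q+m)\tr M$. Therefore
\[
(N-2)S+(\tr S)\Id\geq2m(\tr M)\Id .
\]
Apply Theorem \ref{T3} with $\kappa_i=1$ and $\ell_i=\eps$, for which the optimal set is a ball, and let $\eps\to0$. This gives $\tr M\geq NC/(Dr^2)$. By \eqref{AS}, $\operatorname{Ric}_g\leq-(4mN/D)\,g$.\qed

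\appendix

\section{Proof of Lemma \ref{optimal}}\label{AppA}

We have $\partial_{a_j}W_\infty=-I_j/2$ and $\partial_{a_j}I_i=-I_{ij}/2$. Hence \eqref{values} gives
\begin{equation}\label{gradient}
D\,C^{D/q}\,\partial_{a_j}\cF(E_a)=\sum_{i=1}^N\lambda_iI_{ij}+\kappa_jC-\theta(a)I_j,
\end{equation}
where
\[
\theta(a):=\frac1{2W_\infty}\Big(\frac{D^2}q\sum_i(\ell_iP_i+\kappa_iM_i)-C\sum_i\kappa_ia_i\Big).
\]
So the equations in \eqref{critical} hold at every critical point.

They imply the inequality in \eqref{critical}. Write $\Pi=\xi^{m/2}\Pi_1$ with $\Pi_1=\prod_{j\geq1}\rho_j^{1/2}$. Then
\[
\sum_jI_j=-2\int_0^\infty\xi^{-m/2}\Big(\frac1{\Pi_1}\Big)',\qquad
\sum_jI_{ij}=-2\int_0^\infty\xi^{-m/2}\Big(\frac1{\rho_i\Pi_1}\Big)'.
\]
Since $0<m<2$, an integration by parts gives
\[
a_i\sum_jI_{ij}-\sum_jI_j=2\int_0^\infty\xi^{-m/2}\Big(\frac\xi{\rho_i\Pi_1}\Big)'=mI_i>0 .
\]
Summing the equations over $j$ and using $\kappa_j\geq0$, we get $\theta>\sum_i\lambda_i/a_i$.

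Now take a minimizing sequence with $C=1$. It is bounded, because $P_i\geq M_i=a_i/D$ and $\ell_i>0$. Let $a^*\in[0,\infty)^N$ be a limit point, and suppose that $k\geq1$ of its entries vanish. By Fatou's lemma $W_\infty(a^*)<\infty$, which forces $m+k<2$. Thus $k=1$, $m<1$ and $N\geq2$; say $a_N^*=0$.

By dominated convergence, $W_\infty$ and $I_1,\dots,I_{N-1}$ are continuous near $a^*$ in $[0,\infty)^N$. Integrating over $(0,a_N)$ shows that $I_N\geq c\,a_N^{-(1+m)/2}$ there, for some $c>0$. So $\cF(E_a)$ and $\theta(a)$ extend continuously to $a_N=0$, with $P_N=M_N=0$, and $a^*$ minimizes the extension. On the face $a_N=0$ we find the same problem, with $N-1$ axes and with $m+1<2$ in place of $m$. The first part of the proof therefore gives
\[
\theta(a^*)>\sum_{i<N}\lambda_i(a^*)/a_i^* .
\]
Keep $a_i=a_i^*$ for $i<N$ and let $a_N\to0^+$. We have $I_{iN}\leq I_N/a_i$ for $i<N$, $I_{NN}\leq3I_N/a_N$, and $\lambda_N/a_N=O(a_N^m)$. For $j=N$, the right-hand side of \eqref{gradient} is thus at most
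\[
I_N\Big(\sum_{i<N}\lambda_i(a^*)/a_i^*-\theta(a^*)+o(1)\Big)<0 .
\]
So $\cF$ decreases when $a_N$ increases from $0$, a contradiction. Hence $a^*\in(0,\infty)^N$.\qed

\section{Proof of Lemma \ref{ray}}\label{AppB}

Let $K$ be a non-polar compact set with $\bar z=0$, and let $\tau>0$. For large $R$, let $K_R$ be the union of $K$ and of $2N$ closed balls, centered at $\pm Re_i$ and each of capacity $\tau R^{-2}$.

Between two different pieces of $K_R$, the Riesz kernel and its derivatives are $O(R^{-q})$. So charges $\sigma,\sigma'$ carried by different pieces have mutual energy $O(R^{-q})\|\sigma\|\|\sigma'\|$. By \eqref{dual}, $\mathcal C_{K_R}(f,f)$ is $1+o(1)$ times the sum of the corresponding quantities for the pieces. Taking $f$ affine, we find that $\Cp(K_R)\to\Cp(K)$, that the barycenter tends to $0$, and that $P(K_R)\to P(K)+2\tau\Id$.

The restriction of the equilibrium measure of $K_R$ to one piece is the charge $\sigma_f$ of that piece, where $1-f$ is the potential of the other pieces. Here $f=1+O(R^{-q})$ in $C^1$. Hence the restriction to $K$ converges to the equilibrium measure of $K$, and each ball carries the mass $(1+o(1))\tau R^{-2}$. Therefore $M(K_R)\to M(K)+2\tau\Id$, and
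\[
S(K_R)\to S(K)+2\tau(q+m)\Id .
\]
Since $\tau$ is arbitrary and $\mathcal R$ is closed, the lemma follows.\qed

\end{document}
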